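\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the one-sided Levinson log log theorem for elliptic equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\colon(-1,1)\to[e,+\infty]$ be measurable, with $\int_{-1}^1\log\log M(y)\,dy<+\infty$. We prove that the harmonic functions in a cylinder in $\R^{n-1}\times(-1,1)$ which satisfy only the upper bound $u(x,y)\le M(y)$ are locally uniformly bounded from above. The same holds for solutions of second order elliptic equations with log-Lipschitz leading coefficients. For $n\ge3$ every weaker modulus of continuity admits a counterexample, even with a two-sided monotone majorant. For $n=2$ and equations without lower order terms, no continuity is needed.
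\end{abstract}

\maketitle

\section{Preliminaries.}

Levinson's theorem says that the holomorphic functions in a rectangle with $|f(x+iy)|\le M(|y|)$ form a normal family, provided $\log^+\log^+M$ is integrable. For continuous decreasing $M$ this condition is also necessary; see \cite{Le,B,D57,D88} and \cite[pp.~379--383]{K}. For harmonic functions in $\R^n$ the theorem was obtained by Dyn'kin \cite{Dy} for regular majorants and by Logunov \cite{L} for all decreasing ones. Two questions were left in \cite{L}: can $M$ be non-monotone, and what happens if the estimate is one-sided?

The first question was settled by Logunov and Papazov \cite{LP}, whose result is the closest to ours. Using propagation of smallness from sets of positive measure \cite{LM}, they treated the bound $|u|\le M(y)$ with measurable $M$ for the equation $\dv(A\nabla u)=0$ with Lipschitz $A$. They also covered certain operators of higher order, which we do not consider. Quantitative results for subharmonic functions can be found in \cite{BY,R}.

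We remove the lower bound on $u$ and find the exact modulus of continuity that $A$ must have. Points of $\R^n$, $n\ge 2$, are written as $z=(x,y)$ with $x\in\R^{n-1}$, $y\in\R$, and $Q_r(p):=p+\{|x|<r,\ |y|<r\}$, $Q_r:=Q_r(0)$. Consider an operator with real measurable coefficients
\begin{equation}\label{op}
\begin{gathered}
Lu=\dv(A\nabla u)+b\cdot\nabla u+cu,\\
A=A^t,\qquad \Lambda^{-1}I\le A\le\Lambda I,\qquad |b|,|c|\le\Lambda.
\end{gathered}
\end{equation}
We call $L$ \emph{admissible} if either
\begin{equation}\label{LL}
|A(z)-A(z')|\le\Lambda|z-z'|\log\Bigl(e+\frac1{|z-z'|}\Bigr),
\end{equation}
or $n=2$ and $b=0$, $c=0$.

\begin{theorem}\label{main}
Let $L$ be admissible in a domain $\Omega\subset\R^{n-1}\times(-H,H)$, and let $M\colon(-H,H)\to[0,+\infty]$ be a measurable function such that
\begin{equation}\label{loglog}
\int_{-H}^{H}\log^+\log^+M(y)\,dy<+\infty.
\end{equation}
Then the solutions of $Lu=0$ in $\Omega$ satisfying $u(x,y)\le M(y)$ are uniformly bounded from above on every compact subset of $\Omega$. Those of them which satisfy $u(z_0)\ge-1$ at a fixed point $z_0\in\Omega$ are uniformly bounded in absolute value on every compact subset.
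\end{theorem}

Applying this to $u$ and $-u$, one recovers the theorem of \cite{L} and the result of \cite{LP} stated above. An explicit bound is given in Remark \ref{explicit}, and the second question of \cite{L} is answered in Section \ref{appl}. We deduce Theorem \ref{main} from a growth estimate.

\begin{theorem}\label{growth}
There is $\gamma=\gamma(n,\Lambda)>0$ with the following property. Let $L$ be admissible in $Q_r$, $r\le1$, with $c=0$. Let $Lu=0$ and $u(0)>0$. Suppose that $u(\cdot,y)\le0$ for all $y$ outside a set of measure at most $d$, where $0<d\le\gamma r$. Then
$$\sup_{Q_r}u\ge u(0)\exp\exp(\gamma r/d).$$
\end{theorem}

For harmonic functions in the plane this is essentially contained in the estimate of the area of positivity due to Nazarov, Polterovich and Sodin \cite[Theorem 2.2]{NPS}. Wang \cite{W} recently extended their estimate to harmonic functions in $\R^n$. In our situation it gives $(r/d)^{1/(n-1)}$ in place of $r/d$, which is too weak for \eqref{loglog}.

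Condition \eqref{LL} cannot be relaxed.

\begin{theorem}\label{sharp}
Let $n\ge3$, and let $\omega$ be an increasing concave function on $[0,+\infty)$ with $\omega(0)=0$ and
$$\limsup_{t\to0}\frac{\omega(t)}{t\log(1/t)}=+\infty.$$
Then there are a symmetric uniformly elliptic matrix $A$ in $Q_1$ with $|A(z)-A(z')|\le C\omega(|z-z'|)$, a decreasing function $M\colon(0,1)\to[e,+\infty)$ with $\int_0^1\log\log M<+\infty$, and solutions $u_j$ of $\dv(A\nabla u_j)=0$ in $Q_1$ such that $|u_j(x,y)|\le M(|y|)$ for $y\neq0$ and $\sup_{Q_{1/2}}|u_j|\to+\infty$.
\end{theorem}

Thus for $n\ge3$ the $\log\log$ theorem holds for all coefficients with modulus $\omega$ if and only if $\omega(t)=O(t\log(1/t))$. This threshold differs from the one for unique continuation, which is essentially the Osgood condition $\int_0 dt/\omega(t)=+\infty$, see \cite{J,Ma,P}. For example, Theorem \ref{sharp} applies to the Osgood modulus $t\log(1/t)\log\log(1/t)$.

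The difficulty in Theorem \ref{growth} is that $u$ need not be small anywhere, and the set of good levels $y$ may have no interior, so Harnack's inequality does not apply directly. We first add a tiny constant to $-u$ and obtain a positive solution in many thin slabs. Then we use a Carleman weight which is strongly convex only outside these slabs; inside them Harnack's inequality does the work of convexity.

Solutions are real, belong to $H^1_{\rm loc}$, and are taken continuous. We use without comment the Caccioppoli and Harnack inequalities and the bound of the supremum of a nonnegative subsolution by its $L^2$-mean over a larger cylinder (\emph{local boundedness}), see \cite[Chapter 8]{GT}. They require only \eqref{op}. Lebesgue measure is denoted by $|E|$. In Sections \ref{D}--\ref{proofgrowth} the constants $C$ depend only on $n$ and $\Lambda$.

\section{Domar's argument.}\label{D}

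We derive Theorem \ref{main} from Theorem \ref{growth} by Domar's iteration \cite{D57}, with much longer steps than usual.

First let $c=0$. Put $\mu:=\log^+\log^+M$. Suppose that $Q_R(p)\subset\Omega$, $a\ge1$ and
\begin{equation}\label{tail}
\frac4\gamma\int_{\{\mu>a\}}\mu(y)\,dy<R\le1.
\end{equation}
We claim that $u(p)<2\exp\exp a$. For $k\ge0$ set
$$t_k:=\exp\exp(2^ka),\qquad d_k:=|\{\mu>2^ka\}|,\qquad r_k:=2^{k+1}ad_k/\gamma.$$
The sum of the numbers $2^ka$ which are less than $\mu(y)$ is at most $2\mu(y)$. Hence $\sum r_k<R$.

Assume that $u(p_0)\ge2t_0$, where $p_0=p$. Suppose we have found $p_k\in \overline{Q_{r_0+\dots+r_{k-1}}(p)}$ with $u(p_k)\ge2t_k$. Then $d_k>0$, for otherwise $u\le t_k$ everywhere. Theorem \ref{growth}, applied to $u-t_k$ in $Q_{r_k}(p_k)$, gives
$$\sup_{Q_{r_k}(p_k)}u\ge t_k\exp\exp(2^{k+1}a)>2t_{k+1},$$
and we can choose $p_{k+1}\in Q_{r_k}(p_k)$ with $u(p_{k+1})\ge2t_{k+1}$. The points $p_k$ converge in $Q_R(p)$ while $u(p_k)\to+\infty$. This contradiction proves the claim. By \eqref{loglog}, condition \eqref{tail} holds for large $a$, so we have the upper bound.

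If $c\ne0$, then \eqref{LL} holds. In a small ball around any given point the Dirichlet problem has a solution $u_0$ of $Lu_0=0$ with $1/2\le u_0\le2$. Its gradient is locally bounded \cite[Theorem 8.32]{GT}. The quotient $u/u_0$ is at most $2M(y)$, and it solves the equation with coefficients $A$, $b+2A\nabla u_0/u_0$ and $0$. So the first case applies.

Finally, near each point $C'u_0-u$ is a positive solution for some $C'$ independent of $u$ (take $u_0=1$ if $c=0$). Harnack's inequality and the connectedness of $\Omega$ then spread a lower bound from $z_0$ to any compact set. \qed

\begin{remark}\label{explicit}
For $c=0$ we have proved an explicit estimate: $u(p)<2\exp\exp a$ whenever $a\geq1$, $Q_R(p)\subset\Omega$ and \eqref{tail} holds.
\end{remark}

\section{Thin slabs and a Carleman estimate.}

In this section $L$ is an operator \eqref{op} in $Q_6$ with $c=0$. We use parameters
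$$0<\eps<1/2,\qquad K\ge10,\qquad N\ge K^2,\qquad s:=K/N.$$
The constants $C$ do not depend on them.

\subsection{Filling the short gaps.}

\begin{lemma}\label{slabs}
Let $Lu=0$ and $|u|\le1$ in $Q_6$, and let $u(\cdot,y)\le0$ for all $y$ outside a set of measure at most $\eps$. Then there is a function $\sigma\colon\R\to[0,1]$ with Lipschitz constant at most $1/s$ and with $\int\sigma\le CK\eps$ such that
$$v:=e^{-3N}-u>0\quad\text{in}\quad\{|x|<5,\ |y-y'|<4s\}$$
whenever $|y'|\le4$ and $\sigma(y')<1$.
\end{lemma}

\begin{proof}
The set $G$ of those $y\in(-6,6)$ for which $u(\cdot,y)$ takes a positive value is open, and $|G|\le\eps$. Let $J$ be a component of $G$ meeting $[-5,5]$. Then $u\le0$ on the two hyperplanes bounding the slab $\{y\in J\}$. Therefore $g:=u^+\mathbf 1_{\{y\in J\}}$ is a continuous subsolution in $Q_6$: for each $t>0$ the function $(g-t)^+$ coincides locally with $(u-t)^+$ or with $0$. By local boundedness,
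$$g(p)\le C(|J|/r)^{1/2}\sup_{Q_r(p)}g\qquad\text{if }Q_r(p)\subset Q_6.$$
For $r=C_1|J|$ with a suitable $C_1$ the factor is at most $1/2$. Iterating, we get $\sup_{Q_5}g\le2^{-\lfloor1/r\rfloor}$. This is less than $e^{-3N}$ if $|J|\le\kappa/N$, where $\kappa=\kappa(n,\Lambda)>0$.

There are at most $\eps N/\kappa$ components longer than $\kappa/N$. Let $E$ be the $4s$-neighborhood of their union, and put $\sigma(y):=(1-\operatorname{dist}(y,E)/s)^+$, or $\sigma:=0$ if $E$ is empty. Then $\int\sigma\le\eps+10s\eps N/\kappa\le CK\eps$, and the other properties are clear.
\end{proof}

\subsection{A weight which is convex on part of the levels.}

Fix $\delta:=1/300$ and a constant $C_0=C_0(n)$. We assume that
\begin{equation}\label{Acond}
|A-I|\le\eps,\qquad |A(z)-A(z')|\le N^{-2}\quad\text{whenever }|z-z'|\le N^{-2}.
\end{equation}
Let $\sigma\colon\R\to[0,1]$ have Lipschitz constant at most $N/K$, and let $\phi\in C^2(Q_6)$ satisfy
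\begin{equation}\label{phicond}
|\nabla\phi|\le C_0N,\qquad \partial_y\phi\le-\frac{\delta N}2,\qquad |\nabla^2\phi-NK\sigma(y)\,e_n\otimes e_n|\le C_0N.
\end{equation}
We write $\|\cdot\|$ for the norm in $L^2$ and $\|g\|_\phi:=\|e^\phi g\|$.

\begin{lemma}\label{carleman}
Let $\eps\le\delta/(4C_0)$. Suppose that $U\in H^1$ and $f=(f_0,f_1)\in L^2$ are supported in $\overline{Q_4}$ and $LU=f_0+\dv f_1$. Then
$$K\int\sigma e^{2\phi}U^2\le C\|U\|_\phi^2+CN\|f\|_\phi^2.$$
\end{lemma}

The proof is the usual integration by parts \cite[Chapter VIII]{H}, after smoothing the coefficients on a scale depending on the frequency. The latter device goes back to \cite{CDS}.

\begin{proof}
Put $Y:=N\|U\|_\phi+\|f\|_\phi$. Testing the equation with $e^{2\phi}U$ gives $\|\nabla U\|_\phi\le CY$.

Let $\theta$ be a standard mollifier supported in the ball of radius $N^{-2}$. Set $\tilde A:=\theta*A$, $\tilde U:=\theta*U$ and $V:=e^\phi\tilde U$. By \eqref{Acond}, in $Q_5$ we have $|\nabla\tilde A|\le C$, and $|\tilde A(z)-A(z')|\le2N^{-2}$ for $|z-z'|\le N^{-2}$. Summing over repeated indices,
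\begin{multline*}
\dv(\tilde A\nabla\tilde U)(z)=\partial_i\tilde a_{ij}\,\partial_j\tilde U+\theta*(f_0+\dv f_1-b\cdot\nabla U)\\
+\int\nabla\theta(z-z')\cdot\bigl(\tilde A(z)-A(z')\bigr)\nabla U(z')\,dz'.
\end{multline*}
Since $\int|\nabla\theta|\le CN^2$ and $e^\phi$ changes by a bounded factor over distances $N^{-2}$, we obtain
\begin{equation}\label{moll}
\begin{gathered}
\|\dv(\tilde A\nabla\tilde U)\|_\phi\le CY+CN^2\|f\|_\phi,\\
N\|V\|+\|\nabla V\|\le CY,\qquad\|V-e^\phi U\|\le CN^{-2}Y.
\end{gathered}
\end{equation}

Put $X:=\tilde A\nabla\phi$, $q:=X\cdot\nabla\phi$, $SV:=\dv(\tilde A\nabla V)+qV$ and $TV:=-2X\cdot\nabla V$. Then $SV+TV=e^\phi\dv(\tilde A\nabla\tilde U)+(\dv X)V$. As $|\dv X|\le CNK$ and $K^2\le N$,
\begin{equation}\label{upper}
\|SV+TV\|^2\le CNY^2+CN^4\|f\|^2_\phi.
\end{equation}
Integration by parts gives
\begin{multline*}
\int SV\,TV=\int\Bigl[2\tilde a_{ij}\,\partial_iX_k\,\partial_jV\,\partial_kV-(X_k\partial_k\tilde A)\nabla V\cdot\nabla V\\
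+(X\cdot\nabla q)V^2+(\dv X)(qV^2-\tilde A\nabla V\cdot\nabla V)\Bigr].
\end{multline*}
By \eqref{phicond}, the first two terms together equal $2NK\sigma(\tilde A\nabla V)_n^2+O(N)|\nabla V|^2$. In the third term, $X\cdot\nabla q=2NK\sigma X_n^2+O(N^3)$ and $|X_n|\ge\delta N/2-C_0\eps N\ge\delta N/4$. In the fourth, $\dv X=\beta+O(N)$, where $\beta:=NK\sigma\tilde a_{nn}$ satisfies $|\beta|\le CNK$ and $|\nabla\beta|\le CN^2$. Moreover,
$$\int\beta(qV^2-\tilde A\nabla V\cdot\nabla V)=\int\beta V\,SV+\int V\tilde A\nabla\beta\cdot\nabla V\ge-\frac12\|SV\|^2-CNY^2.$$
Consequently,
$$\|SV+TV\|^2\ge\|SV\|^2+2\int SV\,TV\ge\frac{\delta^2}4KN^3\int\sigma V^2-CNY^2.$$
Combine this with \eqref{upper}, divide by $N^3$, and use the last estimate in \eqref{moll}.
\end{proof}

\section{Proof of Theorem \ref{growth}.}\label{proofgrowth}

The main step is a three cylinders inequality. It says that if the positivity set is thin, then any substantial growth is followed by much faster growth.

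\begin{proposition}\label{key}
There are $\eps>0$ and $N_0\ge2$, depending only on $n$ and $\Lambda$, such that the following holds for all $N\ge N_0$. Let $L$ be an operator \eqref{op} in $Q_6$ with $c=0$. Assume either \eqref{Acond}, or $n=2$ and $b=0$. If $Lu=0$ and $u(\cdot,y)\le0$ for all $y$ outside a set of measure at most $\eps$, then
\begin{equation}\label{three}
\sup_{Q_2}|u|\le e^{N/30}\sup_{Q_1}|u|+e^{-N}\sup_{Q_6}|u|.
\end{equation}
\end{proposition}

We may assume that $\sup_{Q_6}|u|=1$. We choose first $K$ large, then $\eps$ small, and then $N_0$ large. Let $v$ and $\sigma$ be as in Lemma \ref{slabs}, and put $m:=\sup_{Q_1}|u|+e^{-3N}$. For large $N$, inequality \eqref{three} follows from
\begin{equation}\label{goal}
\sup_{Q_2}|v|\le CN^3e^{N/50}m.
\end{equation}

\subsection{Proof of \eqref{goal} under condition \eqref{Acond}.}

Since $\int\sigma$ is small, there is $y_0\in(-1/2,1/2)$ with $\sigma(y_0)<1$. Apply Harnack's inequality along chains of at most $C/s$ cylinders starting at $(0,y_0)$. For large $K$ we get
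\begin{equation}\label{layer}
0<v\le e^{CN/K}m\le m_1:=e^{N/100}m\quad\text{on }\{|x|\le9/2,\ |y-y_0|\le3s\}.
\end{equation}

Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,5/2]$ and to $3$ on $[3,+\infty)$. Define $h$ by $h''=K\sigma$, $h(y_0)=h'(y_0)=0$. Then $h\ge0$, and $|h'|\le CK^2\eps\le\delta/2$ for small $\eps$. The function
$$\phi(x,y):=N\bigl(h(y)-\delta(y-y_0)-\chi(|x|)-\chi(y)\bigr)$$
satisfies \eqref{phicond} with some $C_0=C_0(n)$. In the half-space $y\ge y_0$ we have $\phi\le0$ everywhere, $\phi\le-3N$ outside $Q_3$, and $\phi\ge-N/100$ in $Q_{5/2}$.

Take a smooth cut-off $\zeta=\zeta_1(x)\zeta_2(y)$ with $0\le\zeta_1,\zeta_2\le1$ and $|\nabla\zeta|\le CN$. Here $\zeta_1=1$ for $|x|\le3$ and $\zeta_1=0$ for $|x|\ge4$. The factor $\zeta_2$ vanishes outside $[y_0,4]$, equals $1$ on $[y_0+s,3]$, and is nonincreasing on $[3,4]$. For $U:=\zeta v$ we have $LU=f_0+\dv f_1$ with
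$$f_0=(A\nabla v+vb)\cdot\nabla\zeta,\qquad f_1=vA\nabla\zeta.$$
At each point where $\nabla\zeta\neq0$, either $y_0\le y\le y_0+s$ or $\phi\le-3N$. Since $e^{-3N}\le m_1$, Caccioppoli's inequality and \eqref{layer} give $\|f\|_\phi\le CN^2m_1$. By Lemma \ref{carleman},
\begin{equation}\label{bad}
\int_{\{\sigma=1\}}e^{2\phi}U^2\le\frac CK\|U\|_\phi^2+CN^5m_1^2.
\end{equation}

Now let $|x|\le4$, $y_0+2s\le y\le4$ and $\sigma(y)<1$. By Lemma \ref{slabs} and Harnack's inequality, $0<v(x,y)\le Cv(x,y-s)$. Also $\zeta(x,y)\le\zeta(x,y-s)$ and $\phi(x,y)\le\phi(x,y-s)-\delta K/2$. Using \eqref{layer} for the levels $y<y_0+2s$, we find that
\begin{equation}\label{good}
\int_{\{\sigma<1\}}e^{2\phi}U^2\le Ce^{-\delta K}\|U\|_\phi^2+Cm_1^2.
\end{equation}

Add \eqref{bad} and \eqref{good}. If $K$ is large enough, the terms with $\|U\|_\phi^2$ on the right are absorbed, and $\|U\|_\phi\le CN^3m_1$. Together with \eqref{layer}, this bounds the $L^2$-norm of $v$ over $Q_{5/2}\cap\{y>y_0\}$ by $CN^3e^{N/50}m$. The reflection $y\mapsto-y$ gives the same bound over $Q_{5/2}\cap\{y<y_0\}$. Local boundedness yields \eqref{goal}. \qed

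\subsection{Proof of \eqref{goal} in the plane.}

We recall some facts from \cite[Chapter 16]{AIM} and \cite[Chapter 14]{HKM}. Define $\tilde v$ by $\nabla\tilde v=(A\nabla v)^\perp$, $\tilde v(0)=0$. It solves a uniformly elliptic equation in divergence form, and $F:=v+i\tilde v$ is quasiregular. There is a uniformly elliptic matrix $A_F$ such that, off the zeros of $F$, both $\log|F|$ and the local branches of $\arg F$ solve $\dv(A_F\nabla\,\cdot\,)=0$. Their gradients have comparable lengths almost everywhere. All constants here depend only on $\Lambda$.

The Caccioppoli and Poincar\'e inequalities and local boundedness give $\sup_{Q_5}|F|\le C$ and $\sup_{Q_{1/2}}|F|\le Cm$. The function $g:=\max(\log|F|,-3N)$ is a subsolution, and $|g|\le3N$ in $Q_5$. Hence $\|\nabla g\|_{L^2(Q_3)}\le CN$.

If $p=(x',y')\in Q_3$ and $\sigma(y')<1$, then $|\arg F|<\pi/2$ in $Q_{4s}(p)$. By Caccioppoli's inequality, the mean of $|\nabla g|$ over $Q_s(p)$ is at most $C/s$. We cover $Q_3\cap\{\sigma<1\}$ by such squares with bounded overlap, and use the Cauchy--Schwarz inequality on $\{\sigma=1\}$. This gives
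$$\int_{Q_3}|\nabla g|\le CN\bigl(1/K+\sqrt{K\eps}\,\bigr).$$
The mean $\bar g$ of $g$ over $Q_{1/2}$ is at most $\log(Cm)$. By local boundedness and the planar Sobolev--Poincar\'e inequality,
$$\sup_{Q_2}g-\bar g\le C\|g-\bar g\|_{L^2(Q_3)}\le C\int_{Q_3}|\nabla g|\le N/50$$
if $K$ is large and $\eps$ is small. This proves \eqref{goal} and completes the proof of Proposition \ref{key}. \qed

\subsection{The iteration.}

Proposition \ref{key} remains true, with the same $N_0$, if $\eps$ is decreased.

In the case \eqref{LL} we make a normalization. Write $A(0)=TT^t$ with $T$ upper triangular. The substitution $z\mapsto Tz$ preserves the family of hyperplanes $y={\rm const}$ and changes $\Lambda,r,d$ by bounded factors. So we may assume that $A(0)=I$. At the cost of decreasing $\gamma$, we may also assume that $r\le r_0$, where $r_0=r_0(n,\Lambda)$ is small. In particular, $|A-I|\le\eps$ in $Q_r$.

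Put $\rho:=d/\eps$ and $k:=\lfloor r/(20\rho)\rfloor$. If $\gamma$ is small, then $k$ is as large as we please. Write
$$S_t(p):=u(0)+\sup_{Q_{t\rho}(p)}|u|,$$
and call $p$ a \emph{$\nu$-point} if $S_2(p)\ge e^\nu S_1(p)$. All the cylinders used below lie in $Q_{(6k+8)\rho}\subset Q_{r/2}$.

We observe that
\begin{equation}\label{chain}
\text{if }S_6(p)\ge e^{6\nu}S_1(p),\text{ then }\overline{Q_{6\rho}(p)}\text{ contains a $\nu$-point.}
\end{equation}
Indeed, let $|u|$ attain its maximum over $\overline{Q_{6\rho}(p)}$ at $q$, and put $q_i:=p+i(q-p)/6$. Then $S_1(q_{i+1})\le S_2(q_i)$, so
$$S_6(p)\le S_1(q_6)\le S_1(p)\prod_{i=0}^5\frac{S_2(q_i)}{S_1(q_i)}.$$

Since $u(0)>0$, Harnack's inequality for $\sup_{Q_{2t}}u-u$ gives
\begin{equation}\label{BC}
\sup_{Q_t}|u|\le C\sup_{Q_{2t}}u,\qquad 0<t\le r/2.
\end{equation}
Local boundedness for $u^+$ gives $\sup_{Q_{2\rho}}u\le C\sqrt\eps\,S_6(0)$. Hence $S_1(0)\le C\sqrt\eps\,S_6(0)$. We take $\eps$ so small that $C\sqrt\eps\le e^{-6N_0}$. By \eqref{chain} there is an $N_0$-point $p_0\in\overline{Q_{6\rho}}$.

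Suppose that $j<k$ and $p_j\in\overline{Q_{6(j+1)\rho}}$ is a $\nu$-point with $\nu=2^jN_0$. We apply Proposition \ref{key} to $u(p_j+\rho z)$ with $N=15\nu$. In the case \eqref{LL} we must check \eqref{Acond}. Over distances at most $N^{-2}$ the rescaled matrix changes by at most $\Lambda\rho N^{-2}\log(e+N^2/\rho)$, and
$$\Lambda\rho\log(e+N^2/\rho)\le C\rho\bigl(k+\log(1/\rho)\bigr)\le Cr\log(1/r)\le1$$
if $r_0$ is small. So \eqref{Acond} holds, and we obtain
$$S_2(p_j)\le e^{\nu/2}S_1(p_j)+e^{-15\nu}S_6(p_j)\le\tfrac12S_2(p_j)+e^{-15\nu}S_6(p_j).$$
Thus $S_6(p_j)\ge e^{12\nu}S_1(p_j)$, and \eqref{chain} provides a $2\nu$-point $p_{j+1}\in\overline{Q_{6(j+2)\rho}}$.

After $k$ steps, \eqref{BC} yields
$$C\sup_{Q_r}u\ge S_2(p_k)\ge u(0)\exp(2^kN_0).$$
Since $k\ge\eps r/(40d)$, Theorem \ref{growth} follows if $\gamma$ is small. \qed

\section{Proof of Theorem \ref{sharp}.}

It suffices to treat $n=3$, since further variables can be added as dummies. In this section the constants $C$ are absolute and $m:=2500$. The dot product on $\mathbb C^3$ is bilinear.

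\subsection{Solutions with a prescribed profile.}

We do not claim novelty for the general scheme of the next lemma. The local waves with complex phase are those of H\"ormander \cite[Chapter VI]{H}. Changing the coefficients so that an approximate solution becomes exact is the method of Pli\'s \cite{P}; compare also the recent construction of smooth metrics with exceptional eigenfunctions in \cite{O}. We need polynomial dependence on the data, so we give a proof.

\begin{lemma}\label{profile}
There is an absolute constant $C_*\ge1$ with the following property. Let $R\ge2$, let $\Pi\subset\R^3$ be a closed box of diameter at most $10$, and let $p_*\in\Pi$. Let a real function $\psi$ and a symmetric matrix $\frac12I\le A\le2I$ be smooth in the $1/R$-neighborhood of $\Pi$, with $C^{m+2}$-norms at most $R$. Suppose that at every point of $\Pi$ we have $|\nabla\psi|\ge1/R$ and there is $\xi\in\R^3$ such that $\zeta:=\nabla\psi+i\xi$ and $Z:=A\zeta$ satisfy
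\begin{equation}\label{bracket}
Z\cdot\zeta=0,\qquad \mathcal B:=\re\Bigl(\bar Z\cdot(\nabla^2\psi)Z+\frac12\sum_j\bar Z_j\,(\partial_jA)\zeta\cdot\zeta\Bigr)\ge\frac1R.
\end{equation}
Put $\lambda:=R^{C_*}$. Then there are smooth real functions $U,\varrho,c$ on $\Pi$ such that
$$\dv(\varrho A\nabla U)+cU=0,\qquad\|\varrho-1\|_{C^1}+\|c\|_\infty\le1/\lambda,$$
$$|U|+|\nabla U|\le\lambda^{25}e^{\lambda\psi},\qquad|U(p_*)|\ge\lambda^{-80}e^{\lambda\psi(p_*)}.$$
\end{lemma}

\begin{proof}
The constant $C_*$ is chosen last, so that every factor $R^C$ below is at most $\lambda^{1/100}$. Write $\mathcal L:=\dv(A\nabla\,\cdot\,)$.

\emph{The phase.} Fix a point of $\Pi$ and take it as the origin. We construct a complex polynomial $\Phi$ of degree at most $m$, with coefficients $O(R^C)$, such that $\Phi(0)=\psi(0)$, $\nabla\Phi(0)=\zeta$, and $A\nabla\Phi\cdot\nabla\Phi$ vanishes to order $m$ at $0$.

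Let $\Gamma_j:=(\partial_jA)\zeta\cdot\zeta$. The linear terms of $A\nabla\Phi\cdot\nabla\Phi$ vanish if $\nabla^2\Phi(0)Z=-\Gamma/2$. Put $\kappa:=\mathcal B/|Z|^2\ge R^{-C}$, and look for
$$\nabla^2\Phi(0)=\nabla^2\psi(0)-\kappa I-iP$$
with $P$ real and symmetric. The equation becomes
$$PZ=-i\bigl((\nabla^2\psi)Z+\Gamma/2-\kappa Z\bigr)=:w.$$
By the choice of $\kappa$ we have $\im(\bar Z\cdot w)=0$, that is, $\re Z\cdot\im w=\im Z\cdot\re w$. This is exactly the compatibility condition for a symmetric $P$. The vectors $\nabla\psi$ and $\xi$ are $A$-orthogonal and have equal $A$-lengths. Hence $\re Z$ and $\im Z$ have comparable lengths and the angle between them is bounded away from $0$ and $\pi$. So a solution $P=O(R^C)$ exists.

The operator $Z\cdot\nabla$ maps the homogeneous polynomials of degree $j+1\le m$ onto those of degree $j$, with a right inverse of norm $O(R)$. For $2\le j<m$, the terms of degree $j$ in $A\nabla\Phi\cdot\nabla\Phi$ are $2Z\cdot\nabla\Phi_{j+1}$ plus an expression in the homogeneous parts of $\Phi$ of degree at most $j$. Thus the remaining homogeneous parts $\Phi_3,\dots,\Phi_m$ can be chosen one after another. Taylor's formula gives
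\begin{equation}\label{gauss}
\re\Phi(z)\le\psi(z)-R^{-C}|z|^2\qquad\text{for }|z|\le\lambda^{-1/3}.
\end{equation}

\emph{The amplitudes.} With $\mathcal Ta:=2A\nabla\Phi\cdot\nabla a+a\mathcal L\Phi$ we have
$$e^{-\lambda\Phi}\mathcal L(ae^{\lambda\Phi})=\lambda^2(A\nabla\Phi\cdot\nabla\Phi)a+\lambda\mathcal Ta+\mathcal La.$$
The same recursion gives polynomials $a_0,\dots,a_{m-1}$ of degree at most $m$, with coefficients $O(R^C)$, such that $\mathcal Ta_0$ and $\mathcal Ta_j+\mathcal La_{j-1}$, $j\ge1$, vanish to order $m$ at $0$. We take $a_j(0)=0$ for $j\ge1$, and make three choices of $a_0$:
$$a_0(0)=1;\qquad a_0(0)=0,\ \nabla a_0(0)=\zeta;\qquad a_0(0)=0,\ \nabla a_0(0)=\eta.$$
Here $\eta$ is a real unit vector $A$-orthogonal to $\nabla\psi$ and $\xi$. The last two choices are allowed because $Z\cdot\zeta=Z\cdot\eta=0$.

Fix a smooth cut-off $\theta$, supported in the unit ball and equal to $1$ for $|z|\le1/2$, and put
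$$W:=\theta(\lambda^{1/3}z)\,e^{\lambda\Phi}\sum_{j<m}\lambda^{-j}a_j.$$
By \eqref{gauss}, the terms containing derivatives of the cut-off carry a factor $\exp(-R^{-C}\lambda^{1/3})$ relative to $e^{\lambda\psi}$. Therefore
\begin{equation}\label{wave}
|\nabla^jW|\le R^C\lambda^je^{\lambda\psi}\quad(j\le2),\qquad|\mathcal LW|+|\nabla\mathcal LW|\le\lambda^{4-m/3}e^{\lambda\psi}.
\end{equation}

Denote the three waves by $W^1,W^2,W^3$, and write $JW:=e^{-\lambda\psi}(W,\nabla W)$. At the origin, the values of $J$ on the four real functions $\re W^1$, $\re W^2$, $\im W^2$, $\re W^3$ are
$$(1,*),\qquad(0,\nabla\psi+O(R^C/\lambda)),\qquad(0,\xi+O(R^C/\lambda)),\qquad(0,\eta+O(R^C/\lambda)).$$
Their determinant is at least $R^{-C}\ge2/\lambda$ in absolute value. By \eqref{wave} the gradient of this determinant is at most $\lambda^6$. Hence its absolute value is at least $1/\lambda$ for $|z|\le\lambda^{-7}$.

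\emph{A sum without double zeros.} Take a $\lambda^{-7}$-net in $\Pi$ which contains $p_*$ and has at most $C\lambda^{21}$ points. Let $U$ be a linear combination of the four real functions attached to all points of the net, with independent coefficients uniformly distributed in $[-1,1]$. There are at most $\lambda^{22}$ terms. So, with $f:=\mathcal LU$,
$$|U|+|\nabla U|+|\nabla^2U|\le\lambda^{25}e^{\lambda\psi},\qquad|\nabla JU|\le\lambda^{25},\qquad|f|+|\nabla f|\le\lambda^{-800}e^{\lambda\psi}.$$

Fix $z\in\Pi$ and condition on all coefficients except the four attached to a nearest point of the net. We see that $JU(z)\in\R^4$ has density at most $\lambda$. Thus $|JU(z)|\le2\lambda^{-80}$ with probability at most $C\lambda^{-319}$. A $\lambda^{-105}$-net in $\Pi$ needs only $C\lambda^{315}$ points. Therefore, with probability at least $1-C\lambda^{-4}$, we have $|JU|\ge\lambda^{-80}$ on all of $\Pi$. Similarly, $|U(p_*)|\ge\lambda^{-80}e^{\lambda\psi(p_*)}$ with probability at least $1-\lambda^{-80}$. Fix $U$ with both properties.

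\emph{The correction.} Put
$$\vartheta:=-\frac f{U^2+A\nabla U\cdot\nabla U},\qquad\varrho:=1+\vartheta U,\qquad c:=\vartheta U-\vartheta f-A\nabla\vartheta\cdot\nabla U.$$
Since $f+\vartheta A\nabla U\cdot\nabla U=-\vartheta U^2$, we have
$$\dv(\varrho A\nabla U)=\varrho f+A\nabla\varrho\cdot\nabla U=-cU.$$
The denominator of $\vartheta$ is at least $\frac12\lambda^{-160}e^{2\lambda\psi}$, and its gradient is at most $\lambda^{51}e^{2\lambda\psi}$. Hence $|\vartheta|+|\nabla\vartheta|\le C\lambda^{-429}e^{-\lambda\psi}$, which gives the bounds for $\varrho$ and $c$.
\end{proof}

\subsection{One slab.}\label{one}

Let $g$ be large, and let $\ell>0$ be so small that $k:=\log(1/\ell)\ge g^3$. Put
$$K:=g^3k,\qquad d:=\frac1{gk},\qquad s:=\frac yd-3,$$
$$\Pi:=\{|x_1|\le2,\ |x_2|\le2,\ |s|\le2\},\qquad\psi:=e^{kx_1}(1-s^2).$$
On $\Pi$ we have $|\nabla\psi|\ge\frac12ke^{kx_1}\ge\ell^2$ and $|\nabla^2\psi|\le Cd^{-2}e^{kx_1}$. Consequently,
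\begin{equation}\label{hess}
|\nabla^2\psi|\le C(K/g)|\nabla\psi|.
\end{equation}
The unit vector $\nu:=\nabla\psi/|\nabla\psi|$ depends only on $y$, is orthogonal to $e_2$, and satisfies $|\nabla\nu|\le CK/g$. Let $\tau:=\nu\times e_2$, and define
$$B(t,y):=\tfrac12\sin2t\,(\nu\otimes e_2+e_2\otimes\nu)-\cos t\,(\nu\otimes\tau+\tau\otimes\nu),$$
$$A:=I+K\ell\,B(x_2/\ell,y).$$
Then $A=I+O(K\ell)$ and $\partial_jA=K\delta_{j2}\,\partial_tB+O(K^2\ell)$. Note that $K\le k^2$, so $K^2\ell$ is small.

We check \eqref{bracket}. For a unit vector $\xi_0=\alpha e_2+\beta\tau$ and $\zeta_0:=\nu+i\xi_0$,
$$\tfrac12\re\bigl((\bar\zeta_0\cdot e_2)\,(\partial_tB)\zeta_0\cdot\zeta_0\bigr)=\alpha\,(\partial_tB)\nu\cdot\xi_0=\alpha^2\cos2t+\alpha\beta\sin t.$$
The maximum of this expression over $\alpha^2+\beta^2=1$ is
$$\tfrac12\Bigl(\cos2t+\sqrt{\cos^22t+\sin^2t}\Bigr).$$
It never vanishes, since $\cos2t=1$ whenever $\sin t=0$. So it is at least an absolute constant $c_0>0$. Take the maximizing $\xi_0$. There is $\xi=|\nabla\psi|(\xi_0+O(K\ell))$ which is $A$-orthogonal to $\nabla\psi$ and has the same $A$-length. For this $\xi$, by \eqref{hess},
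$$\mathcal B\ge|\nabla\psi|^3\bigl(c_0K-CK/g-CK^2\ell\bigr)\ge\ell^6$$
if $g$ is large.

Thus Lemma \ref{profile} applies with $R=\ell^{-2m}$ and $p_*=(0,0,3d)$. We have $\log\lambda\le Ck$ and $\lambda\ge\ell^{-4}$, and therefore
\begin{equation}\label{U}
\begin{gathered}
|U(p_*)|\ge\lambda^{-80}e^\lambda,\qquad|U|\le e^{\lambda^2}\quad\text{on }\Pi,\\
|U|+|\nabla U|\le\lambda^{25}e^{-\sqrt\lambda}\quad\text{where }|s|\ge3/2.
\end{gathered}
\end{equation}

\subsection{Infinitely many slabs.}

Let $g_j:=2^jg_0$, with $g_0$ large. By the assumption on $\omega$, we can choose $\ell_j\to0$ so that the objects of Section \ref{one} satisfy
$$k_j\ge g_j^3,\qquad K_j\le\omega(\ell_j)/\ell_j,\qquad d_{j+1}<d_j/5.$$
The slabs $\{|s_j|\le2\}=\{d_j\le y\le5d_j\}$ are then disjoint.

Fix smooth functions $\chi_1,\chi_2\colon\R\to[0,1]$ supported in $(-2,2)$, with $\chi_1=1$ on $[-3/2,3/2]$ and $\chi_2=1$ near the support of $\chi_1$. In the ball $\mathbb B:=\{|z|<2\}$ put
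$$A_*:=I+\sum_j\chi_2(s_j)(\varrho_jA_j-I),\qquad c_*:=\sum_j\chi_2(s_j)c_j,$$
and $L_*:=\dv(A_*\nabla\,\cdot\,)+c_*$.

The $j$-th term of $A_*$ is bounded by $CK_j\ell_j$, and its gradient by $CK_j$. Its modulus of continuity is therefore at most $CK_j\min(\ell_j,t)$. This is at most $C\omega(t)$ by concavity, and also at most $C\sqrt t$. The supports are disjoint, so the same two bounds hold for $A_*$.

Since $\|c_*\|_\infty$ is small, for bounded $f$ the problem $L_*h=f$, $h\in H^1_0(\mathbb B)$, has a solution with $\|h\|_\infty\le C\|f\|_\infty$. (Use \cite[Theorem 8.16]{GT} and a Neumann series.) Taking $f=-c_*$, we obtain a solution $u_0=1+h$ of $L_*u_0=0$ with $1/2\le u_0\le2$. It is Lipschitz in $Q_1$, because $A_*$ is H\"older continuous. So the matrix $u_0^2A_*$ has modulus of continuity $C'\omega$ in $Q_1$. This is the matrix required in Theorem \ref{sharp}.

The function $f_j:=L_*(\chi_1(s_j)U_j)$ is supported where $3/2\le|s_j|\le2$, and $|f_j|\le1$ by \eqref{U}. Solve $L_*h_j=f_j$ with $|h_j|\le C$, and put
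$$u_j:=\frac{\chi_1(s_j)U_j-h_j}{u_0}.$$
Both the numerator and the denominator are annihilated by $L_*$. Hence $\dv(u_0^2A_*\nabla u_j)=0$. By \eqref{U}, $|u_j(0,0,3d_j)|\to+\infty$. Also $|u_j(x,y)|\le M(|y|)$ for $y\ne0$, where
$$M(t):=C+2\max\{e^{\lambda_j^2}:5d_j\ge t\}$$
and the maximum of the empty set is $0$. This function is decreasing, and
$$\int_0^1\log\log M(t)\,dt\le C+C\sum_jd_jk_j=C+C\sum_j\frac1{g_j}<+\infty.$$
The theorem is proved. \qed

\section{Application to one-sided estimates of holomorphic functions.}\label{appl}

Let $Q=(-1,1)^2\subset\mathbb C$ and $z_0\in Q$. Denote by $F_M^+$ the family of functions $f$ holomorphic in $Q$ with $f(z_0)=0$ and $\im f(x+iy)\le M(|y|)$ for $y\neq0$. The last section of \cite{L} asks for which regular decreasing $M$ this family is normal.

\begin{theorem}
Let $M\colon(0,1)\to[e,+\infty)$ be continuous and decreasing. Then $F_M^+$ is normal if and only if $\int_0^1\log\log M(y)\,dy<+\infty$. The condition is sufficient for every measurable $M$.
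\end{theorem}

\begin{proof}
Suppose the integral converges. By Theorem \ref{main} the functions $\im f$, $f\in F_M^+$, are locally uniformly bounded. Hence so are the derivatives $f'$, and so are the functions $f$.

Suppose it diverges. By the converse to Levinson's theorem (\cite{B}, \cite[pp.~379--383]{K}), there are holomorphic functions $f_j$ in $Q$ with $|f_j|\le M(|y|)$ which are not locally uniformly bounded. The functions $(z-z_0)f_j(z)/3$ belong to $F_M^+$, and by the maximum principle they are not locally uniformly bounded either. As they all vanish at $z_0$, the family is not normal.
\end{proof}

\section{A question on H\"older coefficients.}

Let $n\ge3$, $0<\alpha<1$, and consider the equations $\dv(A\nabla u)=0$ with $A\in C^\alpha$. Domar's argument for subsolutions shows that the condition $\int\log^+M<+\infty$ implies the conclusion of Theorem \ref{main}. By Theorem \ref{sharp}, condition \eqref{loglog} does not. For which $\beta\in(0,1)$ is the condition $\int(\log^+M)^\beta<+\infty$ sufficient?

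\end{document}
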